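\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Poisson-Lie structures on jet groups]{A Short Proof of the Classification of Poisson-Lie Structures on the Jet Groups of the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Stoyanov's classification of the Poisson-Lie structures on the groups $G_\infty\subset G_{0\infty}$ of formal diffeomorphisms of the line, and of the Lie bialgebra structures on their Lie algebras. The two groups are treated together. The main step bounds the rank of an infinite $r$-matrix: in the span of its first few rows, the vector fields with a double zero form a finite-dimensional Lie algebra, and such an algebra is at most one-dimensional. The rank is therefore at most three, and by skew-symmetry at most two.
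\end{abstract}

\maketitle

\section*{Introduction}

A Poisson-Lie structure is the first-order part of a quantization of a group \cite{D}, so a list of these structures tells us in which directions the group might be deformed. For complex simple groups the list goes back to Belavin and Drinfel'd \cite{BD}. We consider the group $G_{0\infty}$ of formal diffeomorphisms of the line, whose Lie algebra is the one-sided Witt algebra, and its subgroup $G_\infty$ fixing the origin. The closest earlier work is the following.

(a) Michaelis \cite{Mi} and Taft \cite{Ta} constructed Lie bialgebra structures on the Witt algebra from its two-dimensional subalgebras.

(b) For cobrackets with values in the \emph{ordinary} tensor square, Dzhumadil'daev \cite{Dz} showed that cocycles are coboundaries. Ng and Taft \cite{NT} showed that every such bialgebra structure has an $r$-matrix of the form $a\wedge b$.

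(c) The groups require the \emph{completed} tensor square. In this setting the classification is the main theorem of Stoyanov \cite{St1}; see also the announcement \cite{KS}. It says that all Poisson-Lie and Lie bialgebra structures come from solutions of the classical Yang-Baxter equation, and it lists the solutions.

(d) In \cite{St2} Stoyanov constructs a family of solutions on $\mathbb R^n$ and describes its orbits under changes of coordinates. The introduction of that paper also announces a short proof of the classification on the line. Only the opening sections of \cite{St2} were available to us, so we cannot compare our argument with that proof line by line.

We prove the whole classification (c), that is, Theorems 3.1, 3.13, 4.5, 5.3 and 6.2 of \cite{St1}, together with the completeness of the list of Poisson-Lie structures on $G_{0\infty}$. No result of the papers above is assumed.

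The difficulty is that a completed $r$-matrix might have infinite rank. In \cite{St1} this is excluded by solving an infinite system of quadrics through nested inductions, separately for the two groups (Lemmas 4.7--4.10 and 6.3--6.7 there). Our observation is that a finite-dimensional Lie algebra is available \emph{before} the rank is known to be finite. This gives Lemma 4.2 below, which needs neither induction nor cases. In addition, one calculation in weight five replaces the two systems of recurrences for cocycles in \cite{St1}, and one translation replaces the induction on partial differential equations.

The other ideas are known. That the image of an $r$-matrix is a subalgebra is classical \cite{BD,STS}, as is Lie's bound of three for the dimension of a finite-dimensional algebra of vector fields on the line \cite{L}. Combined with the parity of the rank, they give the finite-rank result of \cite{NT}, on which Section 4 is modelled. The reduction of cocycles to weight zero is standard \cite{F}. So is the differentiation of group cocycles \cite{D,LW}; see \cite{R} for a recent infinite-dimensional treatment. The generating series and the formulae (1.2), (3.1), (3.2) and (3.4) are those of \cite{St1}.

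Section 1 fixes the definitions. Section 2 determines the cocycles on the two Lie algebras. Section 3 reduces the classification to the Yang-Baxter equation, and Section 4 solves that equation.

\section{The groups $G_\infty$ and $G_{0\infty}$ and their Lie algebras}

Let $k$ be a field of characteristic zero. We identify $f\in k[[u]]$ with the vector field $f\,d/du$, so that $[f,g]=fg'-f'g$. The fields $e_i=u^{i+1}$ satisfy $[e_i,e_j]=(j-i)e_{i+j}$; the basis in \cite{St1} differs by a sign. If $\ord$ denotes the order of vanishing at $0$, then
\begin{equation}
\ord[f,g]=\ord f+\ord g-1\qquad\text{for nonzero $f,g$ of different orders.}
\end{equation}
Put $\G_{0\infty}=\Span\{e_i\mid i\ge-1\}$ and $\G_\infty=\Span\{e_i\mid i\ge0\}$, and let $\G$ denote either algebra.

The completed exterior power $\Lambda^p$ of $\G$ consists of the skew-symmetric power series in $u_1,\dots,u_p$. For $\G_\infty$ these are required to be divisible by $u_1\cdots u_p$. We also write $u,v,w$ for $u_1,u_2,u_3$. Wedge products are determinants; for instance $f\wedge g=f(u)g(v)-f(v)g(u)$. The adjoint action is
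\[
X\cdot T=\sum_{i=1}^p\bigl(X(u_i)\partial_{u_i}-X'(u_i)\bigr)T .
\]
The eigenvalues of $e_0$ are called weights, and $\Lambda^p$ is the product of its weight spaces. The element $e_{i,j}:=e_i\wedge e_j$ has weight $i+j$.

\begin{definition}
A \emph{cocycle} is a linear map $\alpha:\G\to\Lambda^2$ with
$\alpha([X,Y])=X\cdot\alpha(Y)-Y\cdot\alpha(X)$.
The \emph{coboundary} of $\varphi\in\Lambda^2$ is the cocycle $\alpha_\varphi(X)=X\cdot\varphi$. A cocycle is a \emph{Lie bialgebra structure} if it satisfies the co-Jacobi identity. This is the Jacobi identity for the linear bracket $\{X(u),X(v)\}=\alpha(X)(u,v)$ on the coefficients of $X$.
\end{definition}

The group $G_\infty$ consists of the real series $x(u)=\sum_{i\ge1}x_iu^i$ with $x_1\ne0$, under substitution. For this group $k=\mathbb R$, and functions are smooth functions of finitely many $x_i$.

Allowing a constant term gives the formal group $G_{0\infty}$. Its functions are the formal power series over $k$ in the coordinates $x_0,x_1-1,x_2,\dots$, centred at the identity $e(u)=u$. Such a function is determined by its values at the points $u+\xi(u)$, where $\xi$ is a polynomial with nilpotent coefficients in a commutative $k$-algebra. For each algebra these points form a group under substitution. Derivatives are computed with parameters of square zero. Setting $x_0=0$ gives the formal version of $G_\infty$, which our proofs also cover. We write $G$ for the group corresponding to $\G$.

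\begin{definition}
A skew-symmetric bracket on $G$ is given by functions $\omega_{ij}=\{x_i,x_j\}$, or by the series
\[
\Omega(u,v;x)=\{x(u),x(v)\}=\sum\omega_{ij}(x)u^iv^j .
\]
It is \emph{multiplicative} if the product $G\times G\to G$ preserves brackets. The derivatives of $x(y(u))$ in $x_n$ and $y_n$ are $y(u)^n$ and $x'(y(u))u^n$, so this means
\begin{equation}
\Omega(u,v;x\circ y)=\Omega(y(u),y(v);x)+x'(y(u))\,x'(y(v))\,\Omega(u,v;y).
\end{equation}
A \emph{Poisson-Lie structure} is a multiplicative bracket satisfying the Jacobi identity.
\end{definition}

We shall find all cocycles and all multiplicative brackets before imposing either Jacobi identity. Each of their coefficients will depend on finitely many coordinates, so the sums in these identities will be finite.

\begin{lemma}
The only $\G$-invariant element of $\Lambda^2$ or of $\Lambda^3$ is zero.
\end{lemma}

\begin{proof}
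An invariant has weight zero. For $\G_\infty$ this weight does not occur. For $\G_{0\infty}$ the spaces of weight zero are spanned by $e_{-1,1}$ and by $e_{-1}\wedge e_0\wedge e_1$, and
\[
e_2\cdot e_{-1,1}=-e_{-1,3}\neq0,\qquad
e_2\cdot(e_{-1}\wedge e_0\wedge e_1)=2e_{-1}\wedge e_1\wedge e_2-e_{-1}\wedge e_0\wedge e_3\ne0.\qedhere
\]
\end{proof}

\section{Cocycles on the Witt algebra $\G_{0\infty}$ and on $\G_\infty$}

\begin{theorem}
Every cocycle $\alpha:\G\to\Lambda^2$ equals $\alpha_\varphi$ for a unique $\varphi\in\Lambda^2$.
\end{theorem}

\begin{proof}
Uniqueness is Lemma 1.3. Put $\alpha_n=\alpha(e_n)$. Since $e_0$ is invertible on the product of the spaces of nonzero weight, we may subtract a coboundary and assume that $\alpha_0$ has weight zero. The cocycle identity for $e_0,e_n$ reads
\[
(e_0-n)\cdot\alpha_n=e_n\cdot\alpha_0 .
\]
The right side has weight $n$, while the left side has no component of weight $n$. So both vanish. Thus $\alpha_n$ has weight $n$, and $\alpha_0=0$ by Lemma 1.3.

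For $\G_{0\infty}$, subtract a multiple of the coboundary of $e_{-1,1}$ to remove the term $e_{-1,3}$ from $\alpha_2$. This preserves the properties just obtained. For both algebras we now have
\[
\alpha_1=a\,e_{0,1}+c\,e_{-1,2},\qquad \alpha_2=b\,e_{0,2},
\]
with $c=0$ for $\G_\infty$. Apply the cocycle identity to the pairs $(e_1,e_2)$, $(e_1,e_3)$, $(e_1,e_4)$ and $(e_2,e_3)$, using $e_n\cdot e_{i,j}=(i-n)e_{i+n,j}+(j-n)e_{i,j+n}$. This gives, in turn,
\begin{align*}
\alpha_3&=(a+b)\,e_{0,3}+(3c-2a-b)\,e_{1,2},\\
2\alpha_4&=c\,e_{-1,5}+(4a+2b)\,e_{0,4}+(3c-6a-2b)\,e_{1,3},\\
3\alpha_5&=4c\,e_{-1,6}+(9a+3b-c)\,e_{0,5}+3(c-4a-b)\,e_{1,4}-5c\,e_{2,3},\\
\alpha_5&=(a+2b)\,e_{0,5}+(3c-4a-6b)\,e_{2,3}.
\end{align*}
In the last two lines, the coefficients of $e_{-1,6}$, $e_{1,4}$ and $e_{2,3}$ give $c=0$, $4a+b=0$ and $4a+6b=0$. Hence $\alpha_1=\alpha_2=0$. Since $e_1$ and $e_2$ generate all $e_n$ with $n\ge1$, we have $\alpha_n=0$ for $n\ge0$.

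Finally, for $\G_{0\infty}$ the pair $(e_{-1},e_1)$ gives $e_1\cdot\alpha_{-1}=0$. As $\alpha_{-1}$ is a multiple of $e_{-1,0}$ and $e_1\cdot e_{-1,0}=-e_{-1,1}$, it vanishes too.
\end{proof}

\section{Poisson-Lie structures and the $r$-matrix}

For $\varphi\in\Lambda^2$ define
\begin{align}
\Omega_\varphi(u,v;x)&=\varphi(u,v)\,x'(u)x'(v)-\varphi(x(u),x(v)),\\
\Phi(u,v,w)&=\varphi(u,v)\bigl[\partial_u\varphi(w,u)+\partial_v\varphi(w,v)\bigr]+\text{c.p.},
\end{align}
where c.p.\ stands for the cyclic permutations of $u,v,w$. The equation $\Phi=0$ is the classical Yang-Baxter equation for the $r$-matrix $\varphi$.

\begin{theorem}
The map $\varphi\mapsto\Omega_\varphi$ is a bijection from $\Lambda^2$ onto the space of multiplicative brackets on $G$. The linear part of $\Omega_\varphi$ at the identity is $-\alpha_\varphi$.
\end{theorem}

\begin{proof}
Put
\[
\gamma(x)=\frac{\Omega(u,v;x)}{x'(u)x'(v)},\qquad
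(y^*T)(u,v)=\frac{T(y(u),y(v))}{y'(u)y'(v)} .
\]
Then $(x\circ y)^*=y^*x^*$ and $\frac{d}{dt}\big|_{0}(u+tX)^*T=X\cdot T$. Equation (1.2) becomes
\begin{equation}
\gamma(x\circ y)=y^*\gamma(x)+\gamma(y).
\end{equation}
The bracket $\Omega_\varphi$ corresponds to $\gamma_\varphi(x)=\varphi-x^*\varphi$, which satisfies (3.3). Its linear part is $-\alpha_\varphi$, and this determines $\varphi$.

Conversely, let $\gamma$ satisfy (3.3). Then $\gamma(e)=0$. Put $\alpha(X)=-\frac{d}{dt}\big|_0\gamma(u+tX)$. For $x=u+sX$ and $y=u+tY$ we have $x\circ y-y\circ x\equiv-st[X,Y]$ modulo $(s^2,t^2)$. Applying $\partial_s\partial_t|_0$ to $\gamma(x\circ y)-\gamma(y\circ x)$ and using (3.3), we find
\[
\alpha([X,Y])=X\cdot\alpha(Y)-Y\cdot\alpha(X).
\]
By Theorem 2.1 we may subtract some $\gamma_\varphi$ and assume that all first derivatives of $\gamma$ vanish at $e$. We must show that $\gamma=0$.

If $\bar y$ is the inverse of $y$ in $G$, then (3.3) gives
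\[
\gamma(y+tu^n)=y^*\gamma\bigl(u+t\,\bar y(u)^n\bigr)+\gamma(y).
\]
So the first derivatives of $\gamma$ vanish at every $y$. Hence $\gamma=0$ in the formal case, and on the component $x_1>0$ of $G_\infty$. On the component $x_1<0$ it is a constant $T\in\Lambda^2$. By (3.3), $T=y^*T$ whenever $y_1>0$. Thus $T$ is $\G$-invariant, and $T=0$ by Lemma 1.3.
\end{proof}

\begin{theorem}
For $\varphi\in\Lambda^2$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Phi=0$;
\item[(ii)] $\Omega_\varphi$ is a Poisson-Lie structure on $G$;
\item[(iii)] $\alpha_\varphi$ is a Lie bialgebra structure on $\G$.
\end{enumerate}
Hence the Poisson-Lie structures on $G$, the Lie bialgebra structures on $\G$, and the solutions $\varphi\in\Lambda^2$ of $\Phi=0$ are in one-to-one correspondence.
\end{theorem}

\begin{proof}
We first compute the Jacobi expression of $\Omega=\Omega_\varphi$:
\begin{equation}
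\{x(w),\{x(u),x(v)\}\}+\text{c.p.}=\Phi(u,v,w)\,x'(u)x'(v)x'(w)-\Phi(x(u),x(v),x(w)).
\end{equation}
Write $p_i=x'(u_i)$, $\varphi_{ij}=\varphi(u_i,u_j)$ and $\psi_{ij}=\varphi(x(u_i),x(u_j))$, so that $\Omega_{ij}=p_ip_j\varphi_{ij}-\psi_{ij}$. Let $\partial_1=\partial/\partial u_1$ and $D_1=p_1^{-1}\partial_1$. Let $\Alt$ be the signed sum over the six permutations of the indices. Then $\Phi=\Alt(\varphi_{12}\partial_1\varphi_{31})$; in particular $\Phi\in\Lambda^3$. By the Leibniz rule, the left side of (3.4) is obtained by applying $\Alt$ to
\begin{align*}
p_2\varphi_{12}\,\partial_1\Omega_{31}-\Omega_{31}D_1\psi_{12}
={}&p_1p_2p_3\,\varphi_{12}\partial_1\varphi_{31}+\psi_{31}D_1\psi_{12}\\
&-x''(u_1)p_2p_3\,\varphi_{12}\varphi_{13}
+p_1\bigl(p_2\varphi_{12}D_1\psi_{13}+p_3\varphi_{13}D_1\psi_{12}\bigr).
\end{align*}
The second line is symmetric in $2$ and $3$, so $\Alt$ kills it. The two remaining terms give the two terms on the right of (3.4).

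Thus (i) implies (ii). Since $\Omega$ vanishes at $e$ with linear part $-\alpha_\varphi$, the linear part of the left side of (3.4) is the co-Jacobi expression of $\alpha_\varphi$. So (ii) implies (iii). The linear part of the right side is $X\mapsto-X\cdot\Phi$. So (iii) says that $\Phi$ is invariant, which gives (i) by Lemma 1.3. The last assertion follows from Theorems 2.1 and 3.1.
\end{proof}

\section{The solutions of the Yang-Baxter equation}

The following theorem completes the classification.

\begin{theorem}
For a nonzero skew-symmetric series $\varphi=\sum_{i,j\ge0}\lambda_{ij}u^iv^j$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Phi=0$;
\item[(ii)] $\varphi=P\wedge Q$, where $P,Q$ span a two-dimensional Lie subalgebra of $k[[u]]$;
\item[(iii)] $\varphi=\lambda^{-1}\bigl[f(u)g(v)-f(v)g(u)\bigr]$ with $\lambda\in k\setminus\{0\}$ and $f,g\in k[[u]]$, where either
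\begin{enumerate}
\item[(a)] $\ord f=d+1$ for some $d\ge1$, and $f'g-fg'=-d\lambda f$; or
\item[(b)] $\ord f=1$, $\ord g=0$, and $f'g-fg'=\lambda g-2\mu f$ for some $\mu\in k$.
\end{enumerate}
\end{enumerate}
One may take $\lambda=\lambda_{1,d+1}$ in {\rm(a)}, and $\lambda=\lambda_{01}$, $\mu=\lambda_{02}$ in {\rm(b)}. The nonzero structures on $G_\infty$ and $\G_\infty$ are those of type {\rm(a)}. On $G_{0\infty}$ and $\G_{0\infty}$ they are those of types {\rm(a)} and {\rm(b)}.
\end{theorem}

We regard the rows $r_i(u)=\sum_j\lambda_{ij}u^j$ of the matrix $(\lambda_{ij})$ as vector fields. Thus $\varphi(u,w)=\sum_iu^ir_i(w)$. Separating the two terms of (3.2) that contain $\partial_w$ from the other four, we get
\begin{equation}
\Phi=\sum_{n\ge0}r_n(w)\bigl(u^n\partial_u+v^n\partial_v-nu^{n-1}-nv^{n-1}\bigr)\varphi(u,v)
-\sum_{i,j\ge0}[r_i,r_j](w)\,u^iv^j .
\end{equation}

\begin{lemma}
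If $\Phi=0$, then the rows $r_i$ span a space of dimension at most three.
\end{lemma}

\begin{proof}
Let $V_N=\Span(r_0,\dots,r_N)$. Take the coefficient of $u^iv^j$ in (4.1), where $i,j\le N$. In the first sum, the terms with $n\le N$ contribute elements of $V_N$, and those with $n\ge N+2$ contribute nothing. Since $\lambda_{i0}=r_i(0)$ and $\lambda_{0j}=-r_j(0)$, the term $n=N+1$ leaves
\[
[r_i,r_j]\equiv(N+1)\bigl(\delta_{iN}\,r_j(0)-\delta_{jN}\,r_i(0)\bigr)\,r_{N+1}\pmod{V_N}.
\]
For $X=\sum_{i\le N}\xi_ir_i$ and $Y=\sum_{i\le N}\eta_ir_i$ it follows that
\[
[X,Y]\equiv(N+1)\bigl(\xi_NY(0)-\eta_NX(0)\bigr)\,r_{N+1}\pmod{V_N}.
\]
Therefore $L=V_N\cap u^2k[[u]]$ is a finite-dimensional Lie algebra.

If $\dim L\ge2$, choose a nonzero $Y\in L$ of the largest order and $X\in L$ of smaller order. Since $\ord X\ge2$, formula (1.1) shows that $[X,Y]\in L$ is nonzero and has larger order than $Y$, a contradiction. So $\dim L\le1$. As $u^2k[[u]]$ has codimension two, $\dim V_N\le3$ for every $N$.
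\end{proof}

\begin{proof}[Proof of Theorem 4.1]
(i)$\Leftrightarrow$(ii). Suppose that $\Phi=0$. The matrix $(\lambda_{ij})$ is a nonzero skew form on the space of finitely supported sequences. By Lemma 4.2 its radical has codimension at most three. This codimension is even, so it is two. The form is then the wedge product of two independent linear functionals, that is, $\varphi=P\wedge Q$ with independent $P,Q\in k[[u]]$.

For any $\varphi=P\wedge Q$ we have $r_i=P_iQ-Q_iP$, where $P_i,Q_i$ are the coefficients of $P,Q$. So (4.1) reads
\[
\Phi=Q(w)\,(P\cdot\varphi)-P(w)\,(Q\cdot\varphi)-[P,Q](w)\,\varphi=-P\wedge Q\wedge[P,Q].
\]
For independent $P,Q$ this vanishes exactly when $[P,Q]\in\Span(P,Q)$.

(ii)$\Leftrightarrow$(iii). Clearly (iii) implies (ii). Assume (ii), and choose the basis $P,Q$ of $V=\Span(P,Q)$ so that $m=\ord P<n=\ord Q$, keeping $\varphi=P\wedge Q$. Put $\lambda=\lambda_{mn}=P_mQ_n\ne0$ and
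\[
f=r_m=P_mQ=\lambda u^n+\cdots,\qquad g=r_n=P_nQ-Q_nP=-\lambda u^m+\cdots .
\]
Then $f\wedge g=\lambda\varphi$. The bracket $[f,g]\in V$ has order $m+n-1$, and this must be $n$ or $m$. So either $m=1$ or $(m,n)=(0,1)$.

If $m=1$, put $n=d+1$. Then $f'g-fg'=-d\lambda^2u^{d+1}+\cdots$ is an element of $V$ of order $n$. It is therefore a multiple of $f$, namely $-d\lambda f$. This is (a).

If $(m,n)=(0,1)$, then $f=\lambda u+\mu u^2+\cdots$ with $\mu=\lambda_{02}$, and $g=-\lambda+O(u^2)$ because $\lambda_{11}=0$. So $f'g-fg'-\lambda g+2\mu f$ is an element of $V$ divisible by $u^2$, and hence is zero. This is (b).

Finally, in case (a) the coefficient of $u^d$ in the relation gives $g(0)=0$, so $uv$ divides $\varphi$. In case (b) it does not, since $\varphi(u,0)=\lambda^{-1}f(u)g(0)\ne0$. Theorem 3.2 now gives the last two assertions.
\end{proof}

The free parameters of the classification can be read off at once.

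\begin{corollary}
The nonzero solutions of $\Phi=0$ correspond bijectively to the nonzero series $h\in k[[u]]$ with $\Res_0(1/h)=0$. The correspondence is
\begin{equation}
h(u)=\partial_v\varphi(u,v)\big|_{v=u},\qquad
\varphi(u,v)=h(u)h(v)\bigl(\tau(v)-\tau(u)\bigr),
\end{equation}
where $\tau$ is a Laurent series with $\tau'=1/h$. Type {\rm(a)} corresponds to $\ord h=d+1$, and type {\rm(b)} to $\ord h=0$.
\end{corollary}

\begin{proof}
For any presentation $\varphi=P\wedge Q$, the first formula gives $h=[P,Q]$. If $\varphi$ is a nonzero solution, then $h$ is a nonzero element of $\Span(P,Q)$ of the stated order. So $\varphi=h\wedge R$ for some $R$, and then $[h,R]=h$, that is, $(R/h)'=1/h$. This gives the second formula and the vanishing of the residue.

Conversely, if the residue vanishes then $\tau$ exists, $h\tau\in k[[u]]$ and $[h,h\tau]=h$. So $h\wedge h\tau$ is a solution, and the first formula returns $h$.
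\end{proof}

\begin{remark}
In case (a) we have $h=d\,r_1$. The single relation among the parameters $\lambda_{1n}$ found in \cite[Lemma 4.9]{St1} is therefore $\Res_0(1/r_1)=0$. It reads $\lambda_{13}=0$ for $d=1$, and $\lambda_{13}\lambda_{15}=\lambda_{14}^2$ for $d=2$.

Normal forms also follow. There is a coordinate $y=u+\cdots$ in which $\tau$ is a constant multiple of $y^{-d}$ in case (a), and of $y$ in case (b), where we take $\tau(0)=0$. By (4.2), $\varphi$ is then a constant multiple of $y^*\bigl(uv(v^d-u^d)\bigr)$ or of $y^*(v-u)$. We claim no novelty for this description: the countable list of classes is stated in \cite{St2}, and to our recollection the family constructed there reduces to (4.2) on the line.
\end{remark}

\end{document}
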